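\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Vv}{\mathcal V}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diag}{diag}

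\begin{document}
\title[Lagrangian moduli spaces and their singularities]{Lagrangian moduli spaces in strict nearly K\"ahler manifolds and their singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\^e and Schwachh\"ofer proved that the closed Lagrangian submanifolds of a strict nearly K\"ahler 6-manifold locally form a finite dimensional real analytic variety. We prove this in every dimension, and we show that for complete nearly K\"ahler manifolds strictness is also necessary. We then show that the conclusion is sharp already in dimension 6. Up to smooth factors, every singularity of a complex algebraic set defined over $\Z$ occurs in the moduli space of closed immersed Lagrangian submanifolds of the flag manifold $SU(3)/T^2$. Finally, we settle the two open cases among the homogeneous Lagrangian submanifolds of $S^6$. Both are rigid modulo $G_2$. The dihedral orbit is unobstructed, and the tetrahedral orbit is obstructed at third order.
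\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The fundamental form $\om=g(J\cdot,\cdot)$ of a nearly K\"ahler manifold is in general not closed. The Lagrangian condition is then overdetermined, and its deformation theory differs greatly from the symplectic one.

\begin{definition}
A connected almost Hermitian manifold $(M^{2n},J,g)$ is {\it nearly K\"ahler} if $\psi:=\nabla\om$ is a 3-form, where $\nabla$ is the Levi-Civita connection. It is {\it strict} if $X\rfloor\psi\ne0$ whenever $X\neq 0$. A {\it Lagrangian submanifold} is a smoothly immersed $n$-manifold $L$ on which $\om$ vanishes.
\end{definition}

Lagrangian submanifolds are known to be minimal in $S^6$ (Ejiri \cite{Ejiri}), and in strict 6-manifolds and twistor spaces (Sch\"afer and Smoczyk \cite{SS}). For a closed $L^3$ in a strict $M^6$, L\^e and Schwachh\"ofer \cite{LS} showed that the nearby Lagrangian submanifolds form the zero set of an analytic map $\tau$ on the finite dimensional space $T_L$ of infinitesimal deformations. They call $L$ {\it regular} if every element of $T_L$ is unobstructed. Their theorem does not tell which varieties occur, or whether $\tau$ can be non-zero at all. Of Mashimo's five homogeneous examples $L_0,\dots,L_4\subset S^6$ \cite{Mashimo}, the first three are regular by the work of Lotay \cite{Lotay}, while $L_3$ and $L_4$ are marked as open in the table in \cite[\S5]{LS}.

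Related integrability questions have been studied by Kawai \cite{Kawai} for associative submanifolds, by Ding and Zhang \cite{DZ} for all Jacobi fields of $L_1$, and by Chen and Lien \cite{CL}, who proved that two Harvey--Lawson special Lagrangian cones are obstructed.

We improve the theorem of \cite{LS} in three ways.
\begin{enumerate}
\item It holds for strict nearly K\"ahler manifolds of every dimension, and it fails at every closed Lagrangian submanifold of a complete non-strict one (Theorem \ref{thm:moduli}).
\item The varieties can be arbitrarily singular. In the single 6-manifold $SU(3)/T^2$, the germ at the origin of any complex algebraic set defined over $\Z$ occurs, up to smooth factors (Theorem \ref{thm:murphy}).
\item The only Lagrangian submanifolds near $L_3$ and $L_4$ are their $G_2$-translates. The orbit $L_3$ is regular and $L_4$ is not (Theorems \ref{thm:L3}, \ref{thm:L4}).
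\end{enumerate}
The second result builds on Storm's ruled Lagrangian submanifolds \cite{Storm} and on Vakil's ``Murphy's law'' for plane curves \cite{Vakil}. The new step is to show that, after a suitable projective transformation of the curve, all nearby Lagrangian submanifolds are ruled. This result concerns immersions and the reduced structure of the moduli space. We do not know whether it holds for embedded submanifolds, or in $S^6$.

Section \ref{sec:geom} treats the ambient manifold, and also confirms the conjecture of \cite{LS} on conformal symmetries of $\om$. Section \ref{sec:def} constructs the local model, Section \ref{sec:flag} deals with the flag manifold, and Section \ref{sec:ex} with $S^6$. The Appendix evaluates the obstruction for $L_4$.

\section{Geometry of strict nearly K\"ahler manifolds}\label{sec:geom}

Here we show that strict nearly K\"ahler structures are analytic and that their Lagrangian submanifolds are minimal (Propositions \ref{prop:ana}, \ref{prop:min}).

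\subsection{Parallel tensors and analyticity}
We use the following standard facts, see \cite{Gray,Nagy} or \cite[\S2]{SS}. The form $\psi=\frac13d\om$ has type $(3,0)+(0,3)$, so $\chi:=\psi(J\cdot,\cdot,\cdot)$ is a 3-form too. The canonical Hermitian connection $\bar\nabla$ has torsion $\chi$, and $\bar\nabla\psi=0$. Define $r$ by
\[
\la rX,Y\ra=\sum_{a,b}\psi(X,e_a,e_b)\psi(Y,e_a,e_b).
\]
It is $\bar\nabla$-parallel and commutes with $J$. It is invertible exactly when $M$ is strict.

\begin{proposition}\label{prop:ana}
A strict nearly K\"ahler structure is real analytic in harmonic coordinates.
\end{proposition}

\begin{proof}
We have $\bar\nabla\Ric=0$ by Nagy \cite{Nagy}. Here is a local argument. The curvatures of $\nabla$ and $\bar\nabla$ differ by a $\bar\nabla$-parallel tensor. Hence $R':=\bar\nabla_VR$ is an algebraic curvature tensor whose values $B=R'(X,Y)$ annihilate $J$, $\psi$ and $r$. By the Bianchi identity, $R'$ is a direct sum of K\"ahler curvature tensors on the eigenspaces of $r$. The type of $\psi$ shows that $JB$ also annihilates $\psi$, and pairing with $\psi$ gives $\tr(rJB)=0$. As $r$ is invertible, each summand has vanishing Ricci form.

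Thus $S=(\om,\psi,\Ric)$ is $\bar\nabla$-parallel. So $\nabla S$, and hence $\nabla^*\nabla S$, is a polynomial in $S$ and $g^{-1}$. Add the equation which equates $\Ric(g)$ with the last component of $S$. In harmonic coordinates (cf.\ \cite{DK}) we get an analytic second order system for $(g,S)$. Its symbol is triangular, with non-zero multiples of the symbol of the Laplacian on the diagonal. It is therefore elliptic, and its solutions are analytic \cite{Morrey}.
\end{proof}

\begin{remark}
The tensor $r$ also settles the conjecture in \cite[\S1]{LS}, in all dimensions: {\it if $M$ is strict, then every diffeomorphism $\phi$ with $\phi^*\om=e^f\om$ preserves $J$ and $g$}. In particular these maps form a Lie group. Indeed, $d(\om^{n-1})=0$ by type, so $df\wedge\om^{n-1}=0$ and $f$ is constant. Up to a constant factor, $K=Jr$ is a contraction of $d\om\otimes d\om$ with three copies of $\om^{-1}$, so $\phi^*K=e^{-f}K$. The eigenvalues of $K$ are constant and non-zero, whence $f=0$. Finally $J=K(-K^2)^{-1/2}$.
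\end{remark}

\subsection{Minimality}
Write the second fundamental form of a Lagrangian submanifold $L$ as $JA_XY$. Since $\psi|_L=0$, this is also the normal part of $\bar\nabla_XY$, and $C(X,Y,Z)=\la A_XY,Z\ra$ is totally symmetric \cite[\S3]{SS}.

\begin{proposition}\label{prop:min}
Every Lagrangian submanifold of a strict nearly K\"ahler manifold is minimal. If a smooth family of $n$-dimensional immersions satisfies $\iota_t^*\om=O(t^N)$, then its mean curvature is $O(t^N)$.
\end{proposition}

\begin{proof}
We start from two observations of \cite{SS}. First, differentiating $\psi|_L=0$ with $\bar\nabla$ gives
\[
\chi(A_XY,Z,W)+\chi(Y,A_XZ,W)+\chi(Y,Z,A_XW)=0\quad\text{on }L.
\]
Second, $\psi$ vanishes on triples containing an even number of normal vectors, so $r$ preserves $TL$. On $TL$ we have $\la rY,Z\ra=2\sum\chi(Y,e_i,e_j)\chi(Z,e_i,e_j)$, summed over a basis of $TL$. Pairing the displayed identity with $\chi|_L$ thus yields $\tr(rA_X)=0$.

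Now differentiate $\la rY,JZ\ra=0$ for tangent fields $Y,Z$. This gives $rA_X=A_Xr$. Hence $r$ can be moved between the last two slots of $C$, and by symmetry between all three. Therefore $\tr A_{rX}=\tr(rA_X)=0$, and $r$ is invertible.

The argument uses only derivatives along $L$, algebraic operations and $r^{-1}$. Reading each identity modulo $t^N$ proves the second claim.
\end{proof}

\section{Deformations of Lagrangian submanifolds}\label{sec:def}

We construct the local model in all dimensions (Theorem \ref{thm:moduli}), and then prepare some linear analysis for dimension 6.

\subsection{The local model}
Let $L$ be closed and Lagrangian. For a small vector field $v$ on $L$ put $F(v)=(\exp Jv)^*\om$. Let $\Mm_L$ be the germ at $0$ of the set of smooth zeros of $F$, with the $C^1$-topology. Let $T_L$ be the space of smooth fields in $\ker dF_0$. As in \cite{LS}, an element of $T_L$ is {\it smoothly} (resp.\ {\it formally}) {\it unobstructed} if it is the first order term of a smooth curve (resp.\ a formal power series) $v_t$ with $v_0=0$ and $F(v_t)=0$.

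\begin{theorem}\label{thm:moduli}
Let $L$ be a closed Lagrangian submanifold of a strict nearly K\"ahler manifold $M^{2n}$. Then $\dim T_L<\infty$, and the following hold.
\begin{enumerate}
\item There are a neighborhood $U$ of $0\in T_L$, an analytic map $\tau:U\to\R^k$ with $\tau(z)=O(|z|^2)$, and an analytic embedding $G:U\to C^{2,\alpha}(TL)$ with $G(z)=z+O(|z|^2)$, such that $G$ identifies the germ of $\tau^{-1}(0)$ with $\Mm_L$.
\item On $\Mm_L$ the $C^1$- and $C^\infty$-topologies agree, and the volume is constant.
\item Formally unobstructed elements of $T_L$ are smoothly unobstructed.
\end{enumerate}
If instead $M$ is complete and not strict, then every closed Lagrangian submanifold has effective Lagrangian deformations with arbitrarily many parameters.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:ana}, \ref{prop:min} and the regularity theory of minimal submanifolds \cite{Morrey}, $L$ is analytic, and a $C^1$-small Lagrangian graph is small in every $C^l$. The mean curvature operator $H:C^{2,\alpha}\to C^{0,\alpha}$ and the map $F:C^{2,\alpha}\to C^{1,\alpha}$ are analytic functions of the jets of $v$. So they are analytic maps of Banach spaces.

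The Jacobi operator $dH_0$ is elliptic and self-adjoint. Let $K$ be its kernel and $\pi_K$ the $L^2$-projection onto $K$. Proposition \ref{prop:min} with $N=2$ gives $T_L\subset K$. By the analytic implicit function theorem, the small solutions of $(1-\pi_K)H=0$ are $G_0(z)=z+O(|z|^2)$, $z\in K$. They are smooth, and they include all small Lagrangian graphs. Thus $\Mm_L$ is the common zero set of the functions $\ell\circ F\circ G_0$, where $\ell$ runs over the bounded linear functionals.

These functions extend holomorphically to a fixed polydisc. By the Noether property of coherent ideal sheaves, finitely many of them define the same set near $0$. Add finitely many more, so that the common kernel of their differentials is $T_L$. Solving a maximal subsystem with independent differentials gives (1).

Each point of $\tau^{-1}(0)$ near $0$ is joined to $0$ by a piecewise analytic path in $\tau^{-1}(0)$. This is a path of minimal submanifolds, so the volume is constant along it. This proves (2).

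A formal solution of $F=0$ solves $H=0$ by Proposition \ref{prop:min}. Hence it equals $G(z_t)$ for a formal solution of $\tau(z_t)=0$. Artin's approximation theorem \cite{Artin} gives a convergent solution with the same linear term, which proves (3). This use of Artin's theorem is taken from \cite{LS}.

Finally let $M$ be complete and not strict. By \cite{Nagy}, its universal cover is $M_K\times M_S$, where $M_K$ is K\"ahler with $TM_K=\ker r\neq0$, and $M_S$ is compact. So $\pi_1(M)$ acts properly discontinuously on $M_K$. Summing the translates of $h\in C_c^\infty(M_K)$ gives a function on $M$ whose Hamiltonian flow preserves $\om$. Since $r$ preserves $TL$, the projection of a lift of $L$ to $M_K$ has rank $\frac12\dim M_K>0$. Hence the restrictions of these functions to $L$ span an infinite dimensional space. Composing their flows gives the required families.
\end{proof}

\subsection{The curl operator}
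From now on $n=3$, and $g$ is scaled to have type constant 1. Then $\chi$ restricts to the volume form of any Lagrangian submanifold, which fixes its orientation. We identify vectors and 1-forms on $L$, write $\times$ for the cross product of $L$, and take $\Delta\geq0$. By Cartan's formula the linearization of $-*F$ is
\[
D:=\curl-3,\qquad\text{so that}\quad T_L=\ker D
\]
\cite{SS,LS}. Since $\dv Dv=-3\dv v$, elliptic theory gives
\begin{equation}\label{eq:ell}
\|v\|_{H^1}\le c\,(\|Dv\|_{L^2}+\|\dv Dv\|_{L^2})\qquad\text{for }v\perp T_L,
\end{equation}
and likewise in H\"older norms.

Suppose that a closed oriented 3-manifold has a unit Killing field $\xi$ with $\curl\xi=b\xi$, $b$ constant. A complex tensor has {\it weight} $\kappa$ if $\mathcal L_\xi$ acts on it as $i\kappa$. Write a complex vector field as $\alpha'+f\xi+\alpha''=(\alpha',f,\alpha'')$, where $\xi\times\alpha'=-i\alpha'$ and $\xi\times\alpha''=i\alpha''$. Define $\p',\p''$ by $df=(\p'f,\xi f,\p''f)$. The following reduction of the curl spectrum to that of $\Delta$ is in the spirit of \cite[\S\S5--6]{Lotay}.

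\begin{lemma}\label{lem:curl}
In weight $\kappa$ we have $\p'^*\p'-\p''^*\p''=\kappa b$, and $a=(\alpha',f,\alpha'')$ satisfies
\begin{align*}
\curl a&=(\kappa\alpha'+i\p'f,\ \ bf-i\p'^*\alpha'+i\p''^*\alpha'',\ \ -\kappa\alpha''-i\p''f),\\
\dv a&=-\p'^*\alpha'+i\kappa f-\p''^*\alpha''.
\end{align*}
If $\curl a=3a$, then $\Delta f=3(3-b)f$, and $f$ determines $a$ unless $\kappa=\pm3$.
\end{lemma}

\begin{proof}
The outer components of $\curl a$ follow from $\mathcal L_\xi a=df+(\curl a)\times\xi$. The middle component and the divergence follow from the definitions. The first identity is the middle component of $\curl df=0$.

Let $\curl a=3a$. Then $(3-\kappa)\alpha'=i\p'f$ and $(3+\kappa)\alpha''=-i\p''f$. Apply $\p'^*$ and $\p''^*$ to these equations and subtract. Using $\p'^*\alpha'-\p''^*\alpha''=i(3-b)f$ and $\dv a=0$, we get $(\p'^*\p'+\p''^*\p''+\kappa^2)f=3(3-b)f$.
\end{proof}

\section{Singularities of the moduli space in the flag manifold}\label{sec:flag}

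This section is devoted to the following theorem. Two germs of real analytic sets are called isomorphic if they are related by mutually inverse maps which are restrictions of analytic maps.

\begin{theorem}\label{thm:murphy}
Let $X\subset\C^m$ be the zero set of polynomials with integer coefficients which vanish at $0$. Then there are a closed Lagrangian submanifold $L$ of the nearly K\"ahler manifold $SU(3)/T^2$ and integers $k,l\geq0$ such that
\[
\Mm_L\times(\R^k,0)\cong(X,0)\times(\R^l,0).
\]
\end{theorem}

\subsection{Ruled submanifolds}
Write the flag manifold as $Z=U(3)/T^3$. Let $g_1,g_2,g_3$ be the columns of $g\in U(3)$, and put
\[
\mu=g^{-1}dg,\quad (z_1,z_2,z_3)=(\mu_{23},\mu_{31},\mu_{12}),\quad \om_a=\tfrac i2z_a\wedge\bar z_a .
\]
The nearly K\"ahler structure has metric $\sum|z_a|^2$ and $\om=\sum\om_a$. The Maurer--Cartan equation gives $\chi+i\psi=z_1\wedge z_2\wedge z_3$ and $d\chi=2\om\wedge\om$.

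Consider the circle bundle $Y=U(3)/\{\diag(s,s,t)\}\to Z$. Its generator $\xi$ corresponds to $\diag(-i,i,0)$ and has period $\pi$. On $Y$ we have the connection form $\eta=(\mu_{22}-\mu_{11})/2i$ and the form $\theta=z_3$ of weight 2, with
\begin{equation}\label{eq:str}
d\theta=2i\eta\wedge\theta+\bar z_1\wedge\bar z_2,\qquad d\eta=2\om_3-\om_1-\om_2 .
\end{equation}
Define a second projection $\sigma:Y\to Z$ by the frame $\big(\frac{g_1+g_2}{\sqrt2},\frac{g_2-g_1}{\sqrt2},g_3\big)$. It pulls $z_1,z_2,z_3$ back to $\frac{z_1+\bar z_2}{\sqrt2}$, $\frac{z_2-\bar z_1}{\sqrt2}$, $\Re\theta+i\eta$. With \eqref{eq:str} this gives
\begin{align}
\sigma^*\om&=\Im(\bar z_1\wedge\bar z_2)+\Re\theta\wedge\eta=d\Im\theta-3\eta\wedge\Re\theta,\label{eq:om}\\
\sigma^*\chi&=\eta\wedge d\eta-2\eta\wedge\om_3+\Re(z_1\wedge z_2)\wedge\Re\theta.\label{eq:chi}
\end{align}

For a surface $\Sigma\subset Z$ let $L_\Sigma$ be $Y|_\Sigma$, mapped to $Z$ by $\sigma$. We call it {\it ruled}. The fibers of $\varpi:Z\to\C P^2$, $g\mapsto[g_3]$, are round spheres of radius $\frac12$. The circle over $s\in\Sigma$ is mapped to the great circle with pole $s$ in the fiber through $s$.

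Contracting \eqref{eq:om} with $\xi$ shows that $L_\Sigma$ is Lagrangian if and only if $\theta$ vanishes over $\Sigma$. These are the examples of Storm \cite{Storm}. Regard $Z$ as the complex contact manifold of pairs consisting of a point $[g_2]$ on a line $g_1^\perp$ in $\C P^2$. Its $(1,0)$-forms are $\bar z_1,\bar z_2,z_3$, and $\theta$ is the contact form. By \eqref{eq:str}, the surfaces with $\theta=0$ are the holomorphic Legendrian curves. For such a curve, $L_\Sigma$ is immersed, with metric $|z_1|^2+|z_2|^2+\eta^2$ and volume form $\eta\wedge d\eta$, and $d\eta$ is the area form of $\Sigma$. So Lemma \ref{lem:curl} applies with $b=1$ and $\kappa\in2\Z$, and $\alpha'$ is the $(1,0)$-part.

\begin{proposition}\label{prop:ruled}
Let $\Sigma\subset Z$ be a closed smooth Legendrian curve whose Laplacian does not have the eigenvalue $6$. Then every Lagrangian submanifold $C^1$-close to $L=L_\Sigma$ equals $L_{\Sigma'}$ for a unique Legendrian curve $\Sigma'$ close to $\Sigma$.
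\end{proposition}

\begin{proof}
By Lemma \ref{lem:curl}, an element of $T_L\otimes\C$ of weight $\kappa$ is determined by a function with $\Delta f=6f$, and $\Delta\ge\kappa^2+|\kappa|$ in this weight. The hypothesis excludes $\kappa=0$. Hence only the weights $\pm2$ occur in $T_L$.

{\it Step 1. A chart in which ruled submanifolds form a linear space.} The normal space of $L$ at $y$ is the sum of the normal plane of the immersed surface $\varpi(\Sigma)$ and the line pointing to the pole. Given a normal vector $(\nu,t)$, move $y$ along its meridian to the latitude $\arctan 2t$. Then transport it horizontally along the geodesic with initial vector $\nu$. We use this map in place of the normal exponential map, which has the same derivative along $L$. Let $\Psi_v:L\to Z$ be the resulting graph of $Jv$.

Horizontal transport is an isometry between fibers. So the graph is ruled exactly when $\nu$ is constant on each circle and $t$ has only the weights $\pm2$. These conditions define a linear space $\Rr$ of fields $v$. It consists of the fields $-V\rfloor\sigma^*\om$, with $V$ the lift of a vector field of $Z$ along $\Sigma$. By the first expression in \eqref{eq:om},
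\[
\Rr=\{\Re(\alpha',f,0):\ (\alpha',f,0)\text{ has weight }2\}.
\]

Put $E(v)=-*\Psi_v^*\om$ and $\Phi(v)=\int_L\Psi_v^*\chi$. Suppose $E(v)=0$. By Theorem \ref{thm:moduli}(2) we may assume that $\eps=\|v\|_{C^3}$ is small, and that $\Phi(v)=\Phi(0)$, because both sides are volumes. Write
\[
v=v_1+w,\qquad v_1\in\Rr,\qquad w=\Re(0,0,W)+w_0,
\]
where $W$ has weight 2 and $w_0$ has no component of weight $\pm2$. We must show that $w=0$. Norms without subscript are $L^2$-norms, and $\approx$ denotes equality up to an $L^2$-error $O(\eps\|w\|_{H^1})$.

{\it Step 2. Linear relations.} Both $E(v)$ and $\dv E(v)=-3*\Psi_v^*\psi$ depend only on the 1-jet of $v$. By the mean value theorem,
\begin{equation}\label{eq:mvt}
E(v-tw)\approx-tDw,\qquad \dv E(v-tw)\approx-t\dv Dw\qquad(0\le t\le1).
\end{equation}
Let $\Psi_{v_1}$ parametrize $L_{\Sigma'}$. Choose an equivariant diffeomorphism $u:L\to Y|_{\Sigma'}$ which is $O(\eps)$-close in $C^2$ to the inclusion $L\subset Y$. The form $\Theta=u^*\theta=(\Theta',0,\Theta'')$ has weight 2. The lift of $\Psi_{v_1}$ to $Y$ differs from $u$ by the flow of $\xi$ for a time $h$, with $\|h\|_{C^2}=O(\eps)$. It therefore pulls $\theta$ back to $e^{2ih}\Theta$, and $\eta$ to a form $O(\eps)$-close to $\eta$ in $C^1$. By \eqref{eq:om} and Lemma \ref{lem:curl}, up to pointwise errors $O(\eps)(|\Theta|+|d\Theta|)$,
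\[
E(v_1)=\Re(i\curl\Theta+3\xi\times\Theta)=\Re(-i\Theta',S,i\Theta''),\qquad \dv E(v_1)=\Re(3iS),
\]
where $S=\p'^*\Theta'-\p''^*\Theta''$. Since $|d\Theta|\le c(|\Theta|+|S|)$, these formulas and \eqref{eq:mvt} first give $\|\Theta\|+\|d\Theta\|\le c\|w\|_{H^1}$. Hence they hold in the sense of $\approx$.

Now compare them with \eqref{eq:mvt} for $t=1$. In the weights other than $\pm2$, estimate \eqref{eq:ell} yields $\|w_0\|_{H^1}=O(\eps\|w\|_{H^1})$. In weight 2 we have $D(0,0,W)=(0,i\p''^*W,-5W)$, with divergence $3\p''^*W$. Thus
\[
\Theta'\approx0,\qquad i\Theta''\approx5W,\qquad S+i\p''^*W\approx0,\qquad iS+\p''^*W\approx0 .
\]
The last two relations give $\p''^*W\approx0$. As $\p''^*$ is an elliptic operator between line bundles on $\Sigma$, we conclude that $\|w\|_{H^1}\le c\|W\|$ for small $\eps$.

{\it Step 3. The volume.} Integrate \eqref{eq:chi} over $Y|_{\Sigma'}$. The first term gives a Chern number of the circle bundle, up to a fixed factor. The last term vanishes, because its contraction with $\xi$ does. Hence
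\[
\Phi(v_1)-\Phi(0)=\|\Theta''\|^2-\|\Theta'\|^2=(25+O(\eps))\|W\|^2 .
\]
Since $d\chi=2\om\wedge\om$, the derivative of $\Phi$ at $v-tw$ in the direction $w$ is $4\la w+O(\eps|w|),E(v-tw)\ra_{L^2}$. By \eqref{eq:mvt},
\[
\Phi(v)-\Phi(v_1)=-2\la w,Dw\ra_{L^2}+O(\eps)\|W\|^2=(5+O(\eps))\|W\|^2 .
\]
The sum of the two differences is zero. So $W=0$, and then $w=0$.
\end{proof}

\subsection{Plane curves}
Let $\Gamma\subset\C P^2$ be a reduced curve of degree $d$ whose singularities are nodes and ordinary cusps. Its points, together with their tangent lines, form a smooth Legendrian curve $\Sigma_\Gamma\subset Z$. Let $\C P^N$ be the space of curves of degree $d$. Let $\Vv\subset \C P^N$ be the set of those with the same numbers of nodes and cusps as $\Gamma$ and no other singularities.

\begin{lemma}\label{lem:lift}
The map $\Gamma'\mapsto\Sigma_{\Gamma'}$ is a homeomorphism from a neighborhood of $\Gamma$ in $\Vv$ onto a neighborhood of $\Sigma_\Gamma$ among Legendrian curves.
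\end{lemma}

\begin{proof}
Near a singular point of $\Gamma$, the preparation theorem puts each nearby curve into the form $(y-\phi(x))^2=e(x)$, with $\phi,e$ depending continuously on the curve. For $\Gamma$ itself, $e$ has a zero of order 2 or 3. Counting singular points shows that $\Gamma'\in\Vv$ if and only if each such zero persists, at some $x_0$, with the same order. Then the branches and their slopes, parametrized by $x$ or by $\sqrt{x-x_0}$, vary continuously.

Conversely, at a cusp the slope $t$ is a coordinate on $\Sigma_\Gamma$, we have $dy=t\,dx$, and $x'(t)$ has a simple zero. This persists on nearby Legendrian curves and gives an ordinary cusp of the projection. Transversal crossings and the degree persist too.
\end{proof}

\begin{lemma}\label{lem:spec}
After a suitable projective transformation of $\Gamma$, the number $6$ is not an eigenvalue of the Laplacian of $\Sigma_\Gamma$.
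\end{lemma}

\begin{proof}
Choose generic affine coordinates $x,y$, and put $p=dy/dx$, $q=y-px$ on $\Sigma=\Sigma_\Gamma$. Then $x$ and $p$ have disjoint sets of simple poles. The poles of $y$ and $q$ are simple and lie among those of $x$ and $p$ respectively. Apply $(x,y)\mapsto(\eps x,\eps^2y)$. The induced metric $g_\eps$ on $\Sigma$ is the sum of the pull-backs of the Fubini--Study metric by
\[
[1:\eps x:\eps^2y]\quad\text{and}\quad[1:\eps p:\eps^2q].
\]
Fix small disjoint discs around the poles, with coordinate $\zeta=1/x$ or $1/p$. Outside the discs $g_\eps=O(\eps^2)g_1$. On each disc, uniformly,
\[
g_\eps=(1+O(\eps^2))\frac{\eps^2|d\zeta|^2}{(\eps^2+|\zeta|^2)^2}+O(\eps^2)g_1 .
\]
In the coordinate $\zeta/\eps$ the leading term is the round metric of curvature 4. Its eigenvalues are $4k(k+1)\ne6$.

Suppose that along a sequence $\eps\to0$ there are $L^2(g_\eps)$-normalized eigenfunctions $f_\eps$ with eigenvalue 6. We may assume that they live on one component of $\Sigma$, which contains at least one disc. Their Dirichlet energy is 6, and it is conformally invariant. So $f_\eps-c_\eps$ is bounded in $L^4(g_1)$ for some constants $c_\eps$. Averaging over $|\zeta|<\eps$ gives $c_\eps=O(\eps^{-1/2})$. Hence the terms $O(\eps^2)g_1$ contribute only $O(\eps)$ to $\int f_\eps^2$.

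Extend $f_\eps$ from each disc to the round sphere by reflection in the boundary circle. The extensions have energy at most 12 and are bounded in $L^2$ on a fixed hemisphere. So a subsequence converges weakly in $H^1$ and strongly in $L^2$. On at least one sphere the limit $f$ is non-zero. It satisfies $\Delta f=6f$ away from one point, and hence everywhere, since points have zero capacity. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:murphy}]
By \cite[Theorem 1.1, M5b]{Vakil}, every singularity of finite type over $\Z$ occurs, in characteristic zero and up to smooth morphisms, on a space of plane curves with fixed numbers of nodes and cusps. Passing to reduced complex analytic germs, we find $\Gamma$ with
\[
(\Vv,\Gamma)\times(\C^{k'},0)\cong(X,0)\times(\C^{l'},0).
\]
Projective transformations do not change this germ. By Lemma \ref{lem:spec} we may therefore assume that Proposition \ref{prop:ruled} applies to $L=L_{\Sigma_\Gamma}$. Together with Lemma \ref{lem:lift} it gives a homeomorphism $\Mm_L\cong(\Vv,\Gamma)$. It remains to extend this map and its inverse analytically.

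A tangent plane of a ruled Lagrangian submanifold meets the fiber of $\varpi$ in a line. This line determines the great circle and its nearby pole, and so a point of the plane curve. That point is an analytic function on an analytic submanifold of the Grassmann bundle of $Z$, so it extends locally to all 3-planes. Choose $N$ points of $L$ whose images in $\Gamma$ impose independent conditions on curves of degree $d$. For $z\in U$, the 1-jets of $G(z)$ at these points give $N$ points of $\C P^2$. The unique curve of degree $d$ through them depends analytically on $z$. This extends $\Mm_L\to\Vv$.

Next choose $y_1,\dots,y_s\in L$ over smooth points of $\Gamma$, such that evaluation at them is injective on $T_L$. Then $z\mapsto(G(z)(y_i))_i$ has a local analytic left inverse. Any curve $\Gamma'\in\C P^N$ near $\Gamma$ is smooth near these points, and so defines a piece of a ruled submanifold near each $y_i$. This piece meets the normal disc at $y_i$ in one point, which depends analytically on $\Gamma'$. Composing with the left inverse extends $\Vv\to\Mm_L$.
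\end{proof}

\section{Examples in the 6-sphere}\label{sec:ex}

We now determine $\Mm_L$ for the two remaining homogeneous examples (Theorems \ref{thm:L3}, \ref{thm:L4}). Let $V_j$ be the real $SO(3)$-module of dimension $2j+1$, and let $X_1,X_2,X_3$ be a basis of $\mathfrak{so}(3)$ with $[X_1,X_2]=X_3$ cyclically. Identify $\R^7$ with the space $V_3$ of harmonic cubics, so that $SO(3)\subset G_2$. By \cite{Mashimo}, the orbits of the unit multiples of $x^3-3xy^2$ and $xyz$ are Lagrangian. They are
\[
L_3=SO(3)/D_3\quad\text{and}\quad L_4=SO(3)/A_4 .
\]
Since $\mathfrak g_2=V_1\oplus V_5$, in both cases the $G_2$-translates form an 11-dimensional family, tangent to a copy of $V_5$ in $T_L$.

\subsection{The dihedral orbit}

\begin{theorem}\label{thm:L3}
We have $\dim T_{L_3}=11$. Hence $L_3$ is regular, and $\Mm_{L_3}$ consists of its $G_2$-translates.
\end{theorem}

\begin{proof}
We work on $SO(3)$. The induced metric has the orthonormal frame $\sqrt{2/3}\,X_1$, $\sqrt{2/3}\,X_2$, $\xi=X_3/3$. So Lemma \ref{lem:curl} applies with $\kappa=m/3$, $m\in\Z$. We have $b=-2$ if this frame is positively oriented, and $b=2$ otherwise. On matrix coefficients of $V_j$ of weight $m/3$, where $|m|\le j$,
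\[
\Delta=\tfrac23j(j+1)-\tfrac59m^2 .
\]
The fields in $V_5\subset T_L$ have $|\kappa|\le2$. If $b=2$, they would give non-zero solutions of $\Delta f=3f$ with $j=5$, and there are none. So $b=-2$.

Invariance under $\Z_3\subset D_3$ forces $3\mid m$. The equation $\Delta f=15f$ reads $6j(j+1)=135+5m^2$. With $|m|\le j$ it implies $j\le9$, and the only solutions are $(j,m)=(5,\pm3)$ and $(9,\pm9)$.

We claim that $\curl a=3a$ has no non-zero solution of weight $\kappa=3$. By Lemma \ref{lem:curl}, a solution has $\p'f=0$, $\alpha''=-\frac i6\p''f$ and $\|\p''f\|^2=6\|f\|^2$. Pairing the middle component with $f$ gives $5\|f\|^2=\frac16\|\p''f\|^2=\|f\|^2$. Thus $f=0$, $\alpha''=0$ and $\p'^*\alpha'=0$. But $\p'$ is a multiple of the raising operator $X_1-iX_2$, which maps the space $m=9$ onto the space $m=10$ in each $V_j$. So $\alpha'=0$. Conjugation excludes $\kappa=-3$.

Consequently $a\in T_L$ is determined by $f$, which has $j=5$ and $m=\pm3$. The involutions in $D_3$ reverse $\xi$. They therefore change the sign of $f$, and they exchange the two weights. This leaves at most 11 dimensions. The last assertion follows from Theorem \ref{thm:moduli}.
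\end{proof}

\begin{remark}
The table in \cite[\S5]{LS}, which quotes \cite{Lotay}, lists 41 for this dimension. Theorem \ref{thm:L3} disagrees with that entry. Note that the eigenfunctions with $j=9$ do not come from eigenfields of $\curl$.
\end{remark}

\subsection{The third order obstruction}
Let $x:L\to S^6$ be closed and Lagrangian, and let $\varphi$ be the $G_2$-form on $\R^7$. The radial projection of $\tilde x=x+Jv$ is Lagrangian if and only if $\varphi(\tilde x,d\tilde x\,\cdot,d\tilde x\,\cdot)=0$. Let $E(v)$ be minus the Hodge dual of this 2-form.

\begin{lemma}\label{lem:exp}
We have $E(v)=Dv-\frac12(\curl+3)A_vv+R(v)$, where $R$ is cubic in $(v,\nabla v)$. For $a\in T_L$, $\rho=|a|^2$ and $q=A_aa$,
\[
\la R(a),a\ra_{L^2}=\tfrac12\|d\rho\|^2-\|\rho\|^2-\|q\|^2 .
\]
\end{lemma}

\begin{proof}
We have $d\tilde x=B+JN$, where $B=1-A_v$ and $NX=\nabla_Xv+X\times v$. The only non-zero types of components of $\varphi$ are $\varphi(x,X,JY)=\la X,Y\ra$ and $\varphi(JX,Y,Z)=-\varphi(JX,JY,JZ)=\det(X,Y,Z)$. So
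\[
*E(v)(X,Y)=\la NX,BY\ra-\la NY,BX\ra-\det(v,BX,BY)+\det(v,NX,NY).
\]
The linear part of $E$ is $Dv$, and the cubic part is $R(v)=\adj(N)v-\adj(A_v)v$, where $\adj$ is the adjugate. As $C$ is symmetric and trace free, the quadratic part has components $-\epsilon_{nij}C_{jkl}v_l\nabla_iv_k-2(A_vv)_n$. The Codazzi equation for the normal connection $\nabla_X+X\times{}$ reads $\epsilon_{nij}\nabla_iC_{jkl}=C_{nkl}$. Hence $(\curl A_vv)_n=2\epsilon_{nij}C_{jkl}v_l\nabla_iv_k+(A_vv)_n$, and the first formula follows.

Now let $v=a$. A trace free $3\times3$ matrix satisfies $\adj N=N^2-\frac12\tr N^2$. The skew part of $N$ annihilates $a$ and has square norm $\rho/2$. The symmetric part $S$ is that of $\nabla a$, and $Sa=\frac12d\rho$. Therefore
\[
\la R(a),a\ra=\tfrac14|d\rho|^2-\tfrac12\rho|S|^2+\tfrac14\rho^2-|q|^2+\tfrac12\rho|A_a|^2 .
\]
We have $|\nabla a|^2=|S|^2+\frac92\rho$, and the Gauss equation gives $\Ric(a,a)=2\rho-|A_a|^2$. So Bochner's formula becomes $|S|^2=-\frac12\Delta\rho+\frac52\rho+|A_a|^2$. Substitute this and integrate.
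\end{proof}

Let $\Pi$ be the $L^2$-projection onto $T_L$, and assume that $\Pi(A_aa)=0$ for all $a\in T_L$. Let $v$ be a small zero of $E$, and put $a=\Pi v$. The function $\dv E(v)$ is a multiple of $*\tilde x^*\varphi$, so it is again polynomial in $(v,\nabla v)$. Applying the H\"older version of \eqref{eq:ell} twice gives
\[
v=a+a_2+O(\|a\|^3)\ \text{ in }C^{1,\alpha},\qquad a_2=\tfrac12q+3D^{-1}q .
\]
Then $\Pi E(v)=0$ becomes
\begin{equation}\label{eq:K}
K(a):=\Pi\big(6A_aa_2-R(a)\big)=O(\|a\|^4).
\end{equation}
The map $K$ is cubic, and by Lemma \ref{lem:exp}
\begin{equation}\label{eq:P}
P(a):=\la K(a),a\ra_{L^2}=\|\rho\|^2-\tfrac12\|d\rho\|^2+\la q,(4+18D^{-1})q\ra_{L^2}.
\end{equation}

\subsection{The tetrahedral orbit}

\begin{theorem}\label{thm:L4}
The moduli space $\Mm_{L_4}$ consists of the $G_2$-translates of $L_4$. It has dimension $11$, whereas $\dim T_{L_4}=22$. Thus $L_4$ is not regular, that is, the coassociative cone over it is not Jacobi integrable in the sense of \cite{Lotay}. All second order obstructions vanish.
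\end{theorem}

\begin{proof}
As $A_4$ acts irreducibly on $\R^3$, the metric lifts to a bi-invariant one on $SO(3)$. Since $\Delta x=3x$, we have $\Delta=j(j+1)/4$ on the matrix coefficients of $V_j$, and the curvature is $1/16$. In a left-invariant frame adapted to $A_4$, the only non-zero component of $C$, up to symmetry, is $C_{123}=c$. The Gauss equation gives $c^2=15/16$.

The vector fields on $SO(3)$ decompose into the spaces $V_j\otimes V_k$, where $V_k\subset V_j\otimes\R^3$ carries the right action. On these spaces
\begin{equation}\label{eq:spec}
\curl=\tfrac{j+1}2,\quad 0,\quad -\tfrac j2\qquad\text{for}\quad k=j+1,\quad j,\quad j-1 .
\end{equation}
This is the curl spectrum of the round sphere of radius 4, and the overall sign is fixed by $V_5\subset T_L$. So $T_L=V_5\otimes V_6^{A_4}$, where $V_6^{A_4}$ is spanned by $(x^2-y^2)(y^2-z^2)(z^2-x^2)$ and the octahedral harmonic sextic $F_6$. The field $A_aa$ is quadratic in $a$. It remains to check that $\Pi(A_aa)=0$, and to study $K$.

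The cubic form $\int C(a,a,a)$ on $T_L=V_5\otimes\R^2$ is $SO(3)$-invariant. The invariant trilinear form on $V_5$ is unique and alternating, and $\Lambda^3\R^2=0$. So this cubic form vanishes. Polarizing gives $\Pi(A_aa)=0$, which is the statement on second order obstructions.

Put $T'=\{a_w=w\otimes F_6:\ w\in V_5\}$, and define a trace free symmetric matrix by
\[
Q(w)_{il}=\la X_iw,X_lw\ra-10|w|^2\delta_{il}.
\]
By the Cayley--Sylvester formula, $V_5$ has multiplicity $14-12=2$ in $S^3V_5$. Hence every equivariant cubic map $V_5\to V_5$ is the gradient of a combination of $|w|^4$ and $|Q(w)|^2$. In particular the $T'$-component of $K|_{T'}$ is the gradient of $\frac14P|_{T'}$.

Let $w_0,w_1\in V_5$ be unit vectors with $X_3w_0=0$ and $X_3^2w_1=-25w_1$. Then $|Q(w_0)|^2=150$ and $|Q(w_1)|^2=675/2$. Lemma \ref{lem:values} gives $P(a_{w_0})>0$ and $P(a_{w_1})=-\frac{29}{96}P(a_{w_0})$. Therefore
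\begin{equation}\label{eq:quartic}
P(a_w)=\frac{P(a_{w_0})}{144}\,\big(294|w|^4-|Q(w)|^2\big).
\end{equation}

We claim that this quartic has no non-zero critical point. Suppose that a unit vector $w$ is critical. By Euler's identity $|Q(w)|^2=294$. After a rotation, $Q(w)=\diag(-s+t,-s-t,2s)$ with $0\le t\le3s$. Then $3s^2+t^2=147$, and $t\le10-s$ because $|X_2w|^2\ge0$. These conditions force $6.7<s\le7$ and $t<3.3$. The critical point equation says that $w$ is an eigenvector, with eigenvalue 294, of
\[
\Lambda=-\textstyle\sum_i Q_{ii}X_i^2=s(-3X_3^2-30)+t(X_2^2-X_1^2).
\]
On the plane $\ker(X_3^2+25)$, the Rayleigh quotient of $\Lambda$ equals $45s>294$. On its orthogonal complement the quotient is at most $18s+25t<294$. By the min-max principle, two eigenvalues exceed 294 and all the others are smaller than 294. This proves the claim. Hence $\|K(a)\|\ge c'\|a\|^3$ on $T'$, with $c'>0$.

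By \eqref{eq:K}, $K$ vanishes on the tangent space of the $G_2$-orbit. That space is therefore a complement of $T'$ in $T_L$. By the implicit function theorem, any Lagrangian submanifold near $L_4$ can be moved by $G_2$ so that $a=\Pi v\in T'$. Then \eqref{eq:K} forces $a=0$, and so $v=0$.
\end{proof}

\section{Appendix. Two values of the quartic obstruction}

We evaluate \eqref{eq:P} on $L_4$, with all integrals normalized to be mean values.

\begin{lemma}\label{lem:values}
For a suitable scaling of $F_6$ we have $P(a_{w_0})=2^{17}/2431$ and $P(a_{w_1})=-\frac{29}{96}\cdot2^{17}/2431$.
\end{lemma}

\begin{proof}
The field $a_{w_0}$ is invariant under the left action of $SO(2)$. So its components in the left-invariant frame are functions of $\mathbf n=(x,y,z)\in S^2$, namely the components of the Euclidean gradient of $F_6$. Put
\[
p=x^2y^2+y^2z^2+z^2x^2,\quad m=x^2y^2z^2,\quad\delta=(x^2-y^2)(y^2-z^2)(z^2-x^2).
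\]
We take $6F_6=2|\mathbf n|^6-21|\mathbf n|^2p+231m$. Then $a=(xg_1,yg_2,zg_3)$, where $g_1=7x^4+70y^2z^2-5|\mathbf n|^4$ and cyclically. Moreover $q=2ch$, with $4c^2=15/4$ and
\[
h=(yz\,g_2g_3,\ zx\,g_3g_1,\ xy\,g_1g_2).
\]
In this proof $\nabla$ is the Euclidean derivative. Expanding, we find on $S^2$
\begin{align*}
\rho&=2695pm+245p^2-1085m-35p+4,\\
\mathbf n\cdot h&=xyz\,(-931p^2+4312m-70p+5),\\
\nabla\cdot h&=40\,xyz\,(1617m-203p+22),\\
\mathbf n\cdot(\nabla\times h)&=-35\,\delta\,(21p+1).
\end{align*}
We need the following spherical harmonics, indexed by their degree.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l}
\text{harmonic}&5005\cdot\text{mean square}\\\hline
K_4=p-\frac15&572/15\\
K_6=m-\frac1{11}p+\frac2{231}&160/693\\
K_8=p^2-\frac45m-\frac{18}{65}p+\frac1{65}&448/3315\\
K_{10}=pm-\frac1{19}p^2-\frac{89}{323}m+\frac5{323}p-\frac2{3553}&512/1147619\\
H_3=xyz&143/3\\
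H_7=xyz\,(p-\frac3{11})&4/33\\
H_9=xyz\,(m-\frac3{17}p+\frac6{221})&224/214149\\
H_{11}=xyz\,(p^2-\frac47m-\frac{50}{133}p+\frac5{133})&320/988057\\
G_6=\delta&32/3\\
G_{10}=\delta\,(p-\frac3{17})&512/16473
\end{array}
\]
To check the table, use $\delta^2=p^2-4p^3-4m+18pm-27m^2$, $\nabla^2(\delta p)=12\delta$ and
\begin{multline*}
\nabla^2(p^\alpha m^\beta)=4\alpha(\alpha+4\beta)p^{\alpha-1}m^\beta+12\alpha(\alpha-1)p^{\alpha-2}m^{\beta+1}\\+2\beta(2\beta-1)p^{\alpha+1}m^{\beta-1},
\end{multline*}
all valid on $S^2$. The mean of a homogeneous polynomial $f$ of degree $d>0$ equals that of $\nabla^2f/(d(d+1))$. In terms of these harmonics,
\begin{align*}
\rho&=2695K_{10}+\tfrac{7350}{19}K_8-\tfrac{560}{17}K_6+\tfrac{3920}{143}K_4+\tfrac{16}3,\\
\mathbf n\cdot h&=-931H_{11}+3780H_9+\tfrac{4200}{17}H_7+\tfrac{680}{143}H_3,\\
\nabla\cdot h&=64680H_9+\tfrac{56000}{17}H_7+\tfrac{3200}{143}H_3,\\
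\mathbf n\cdot(\nabla\times h)&=-735G_{10}-\tfrac{2800}{17}G_6 .
\end{align*}
Let $\rho_k,r_k,d_k,s_k$ be the parts of degree $k$ of these four functions, and let $h_{j,k}$ be the part of $h$ in $V_j\otimes V_k$.

If $H$ is a spherical harmonic of degree $k$, then $kH\mathbf n+\nabla_{S^2}H$, $\mathbf n\times\nabla_{S^2}H$ and $(k+1)H\mathbf n-\nabla_{S^2}H$ lie in $V_j\otimes V_k$ with $j=k-1,k,k+1$ respectively. As $h$ is homogeneous of degree 10, its tangential part has divergence $\nabla\cdot h-12\,\mathbf n\cdot h$. Integration by parts therefore gives
\begin{gather*}
\|h_{k-1,k}\|^2=\frac{\|(k+12)r_k-d_k\|^2}{k(2k+1)},\qquad \|h_{k,k}\|^2=\frac{\|s_k\|^2}{k(k+1)},\\
\|h_{k+1,k}\|^2=\frac{\|(k-11)r_k+d_k\|^2}{(k+1)(2k+1)} .
\end{gather*}
The values are as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc}
j&\|\rho_j\|^2&\|h_{j,j+1}\|^2&\|h_{j,j}\|^2&\|h_{j,j-1}\|^2\\\hline
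0&\frac{256}9&0&0&0\\
2&0&\frac{200000}{184041}&0&0\\
4&\frac{351232}{61347}&0&0&\frac{5120}{61347}\\
6&\frac{204800}{4091373}&\frac{6400}{14157}&\frac{512000}{371943}&0\\
8&\frac{46099200}{11408683}&\frac{153664000}{581842833}&0&\frac{4390400}{4091373}\\
10&\frac{878080}{1356277}&\frac{3136}{26741}&\frac{263424}{8637343}&\frac{2408448}{671099}
\end{array}
\]
By \eqref{eq:P} and \eqref{eq:spec}, $P(a_{w_0})=\sum_jP_j$, where
\[
P_j=\Big(1-\frac{j(j+1)}8\Big)\|\rho_j\|^2+15\Big(\frac{j+4}{j-5}\|h_{j,j+1}\|^2-\frac12\|h_{j,j}\|^2+\frac{j-3}{j+6}\|h_{j,j-1}\|^2\Big).
\]

For general $w$, the $V_j$-isotypic parts of $\rho$ and $q$ are tensor products of the $V_j$-component of $w\otimes w$ with vectors independent of $w$. The operators $\Delta$ and $\curl$ act on the second factor only. Hence
\[
P(a_w)=\sum_jP_j\,N_j(w)/N_j(w_0),
\]
where $N_j(w)$ is the square norm of that component of $w\otimes w$. In terms of Clebsch--Gordan coefficients, $N_j(w_0)=\la5,0;5,0|j,0\ra^2$ and $N_j(w_1)=\la5,5;5,-5|j,0\ra^2+\frac12\delta_{j,10}$. We obtain
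\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc}
j&P_j&N_j(w_0)&N_j(w_1)&N_j(w_1)/N_j(w_0)\\\hline
0&\frac{256}9&\frac1{11}&\frac1{11}&1\\
2&-\frac{2000000}{61347}&\frac{50}{429}&\frac{75}{286}&\frac94\\
4&-\frac{1024}{121}&\frac{18}{143}&\frac{18}{143}&1\\
6&\frac{234329600}{4091373}&\frac{80}{561}&\frac{15}{748}&\frac9{64}\\
8&-\frac{5283219200}{492328551}&\frac{490}{2717}&\frac5{5434}&\frac1{196}\\
10&\frac{42655062912}{2133423721}&\frac{15876}{46189}&\frac{92379}{184756}&\frac{4399}{3024}
\end{array}
\]
Over the common denominator $9\cdot46189^2$, the two sums have the numerators $1035248467968$ and $-312731308032$. These are the stated values.
\end{proof}

\begin{remark}
There is an independent check, which the proof does not use. The sextic $\delta$ corresponds to the $G_2$-motions, so $P$ must vanish for it. With $\delta/2$ in place of $F_6$, the same procedure gives
\[
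10^3P_j\approx1.727104,\ -0.042581,\ -0.040878,\ -1.831151,\ 1.107674,\ -0.920168
\]
for $j=0,2,\dots,10$. Both the sum and the weighted sum vanish, up to rounding.
\end{remark}

\end{document}
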